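\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\qbar}{\bar{\bQ}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Het}{H_{\text{\rm \'et}}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{(\alph{enumi})}

\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\begin{document}

\title{$\Lambda$-schemes and the unit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger proved that a smooth proper scheme over $\bZ[1/M]$ with a $\Lambda$-structure has the
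cohomology of an abelian Artin--Tate motive. His proof depends on the potential semistability
theorem of $p$-adic Hodge theory. We give a short proof in which that theory is replaced by two
elementary facts: the differential of a Frobenius lift at $p$ is divisible by $p$, and the unit
group of a number field is finitely generated.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Frobenius lift} at a prime $p$ on a scheme $X$ is an endomorphism $\psi_p$ of $X$ whose
restriction to $X_{\bF_p}$ is the $p$-th power map. A $\Lambda$-structure provides a commuting
family of such lifts, one for each prime, and for flat schemes over $\bZ$ it consists of nothing
more. Borger~\cite{Borger} proposed to regard this structure as descent data to the field with one
element. His main theorem confirms the expectation that very few varieties descend. The purpose of
this paper is to give a simple proof of that theorem, in the following form.

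\begin{theorem}\label{thm:main}
Let $X$ be smooth and proper over $\bZ[1/M]$. Suppose $X$ has a Frobenius lift at every prime
$p\nmid M$, as it does if it admits a $\Lambda$-structure.
\begin{enumerate}
\item For all $n$ and all primes $\ell$, the image of $\Gal(\qbar/\bQ)$ acting on
$\Het^n(X_{\qbar},\bQ_\ell)$ is abelian.
\item The cohomology vanishes in odd degrees. There is an integer $N\geq 1$, whose prime factors
all divide $M$, such that for all $m$ and $\ell$ the group $\Gal(\qbar/\bQ(\zeta_N))$ acts on
$\Het^{2m}(X_{\qbar},\bQ_\ell)$ as on a direct sum of copies of $\bQ_\ell(-m)$.
\item The Hodge numbers $h^{i,j}$ of $X(\bC)$ are zero for $i\neq j$.
\end{enumerate}
\end{theorem}

This contains theorem 0.1 of~\cite{Borger}. It says slightly more, since the lifts need not commute
and $N$ does not depend on $\ell$.

Borger deduces (b) and (c) from (a), using the potential semistability of \'etale
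cohomology~\cite{Kisin}, weakly admissible modules, and a theorem of Sen. We prove (c) first, and
directly. An eigenvalue of $\psi_p^*$ on $H^{i,j}$ is divisible by $p^i$, because $\psi_p^*$ is
divisible by $p$ on $1$-forms. By complex conjugation it is also divisible by $p^j$. Poincar\'e
duality then forces $i=j$, and it forces the eigenvalue to be $p^i$ times a unit.

Now (b) comes from comparing two ranks. The primes generate a multiplicative group of infinite
rank, while the units of a commutative algebra of finite dimension have finite rank. So the
operators $p^{-m}\psi_p^*$ on $H^{2m}$ satisfy a multiplicative relation. By the Kronecker--Weber
theorem, a single relation is enough to make the Galois action on $H^{2m}(m)$ finite.
Semisimplicity needs no separate argument.

Apart from the basic theorems of \'etale cohomology and the Hodge decomposition, the proof uses
only the three classical theorems listed in~\ref{subsec:notation}. It uses no $p$-adic Hodge
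theory, no bounds on the absolute values of Frobenius eigenvalues, and no transcendence theory.

The other two results in the introduction of~\cite{Borger} can also be freed from $p$-adic Hodge
theory. The first is immediate, and the second turns out to need no cohomology beyond $H^0$.

\begin{corollary}\label{cor:count}
For $X$ as in~\ref{thm:main}, there is an integer $N\geq1$, whose prime factors all divide $M$,
such that $\#X(\bF_q)=\sum_m h^{m,m}q^m$ for every prime power $q\equiv1\bmod N$.
\end{corollary}

\begin{theorem}\label{thm:points}
A nonempty $\Lambda$-scheme $X$ of finite type over $\bZ$ has a point over some cyclotomic field.
If $X$ is proper over $\bZ$, it receives a $\Lambda$-morphism from $\Spec\bZ$.
\end{theorem}

The proof of~\ref{thm:main} occupies sections~\ref{sec:lifts}--\ref{sec:units}, which treat (a),
(c), and (b), in that order. The remaining sections are not needed for it.
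Section~\ref{sec:points} proves~\ref{thm:points}. Section~\ref{sec:variants} extends the
Galois-theoretic statements to singular and non-proper schemes, and it says exactly how much of
section 6 of~\cite{Borger} is recovered in that generality.

\section*{Other work}

The identification of $\psi_p^*$ with a Frobenius element, and the deduction of (a) from it, are
due to Borger~\cite[6.1]{Borger}. In dimension zero they go back to Borger--de~Smit~\cite{BdS}.
Section~\ref{sec:lifts} repeats this argument with a small change that makes commutativity
unnecessary.

There are several known ways of showing that an abelian $\ell$-adic representation comes from Hecke
characters. One can use Tate's theorem on Hodge--Tate representations~\cite[III]{Serre}, or
transcendence theory~\cite[III.3]{Serre}\cite{Henniart}. For compatible systems one can use the
algebraic methods of Taniyama~\cite{Taniyama} and Khare~\cite{Khare1}\cite{Khare2}. Khare's work is
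the closest to ours. He uses Kummer theory and the unit theorem, following
Corrales-Rodrig\'a\~nez--Schoof~\cite{CS}, and he also uses the fact that an integer generates an
$\ell$-adic subgroup whose closure has finite index. The idea in section~\ref{sec:variants} of
reducing modulo a varying prime $\ell$ is taken from him. The results on compatible systems assume
semisimplicity, which is part of what must be proved here, and they do not address Hodge numbers.

Dividing the differential of a Frobenius lift by $p$ is a standard device. See Mazur~\cite{Mazur},
Deligne--Illusie~\cite{DI}, and Buch--Thomsen--Lauritzen--Mehta~\cite{BTLM}. What I have not found
elsewhere is its combination with complex conjugation and the unit theorem in
sections~\ref{sec:hodge} and~\ref{sec:units}.

\tableofcontents

\section{Frobenius lifts}\label{sec:lifts}

\subsection{}\label{subsec:notation} \emph{Notation and background.}
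Let $\qbar$ be the algebraic closure of $\bQ$ in $\bC$, and put $G=\Gal(\qbar/\bQ)$. Write
$\chi_\ell$ for the $\ell$-adic cyclotomic character and $\Frob_p\in G$ for any arithmetic Frobenius
element at any place over $p$. For an integer $D\geq1$, put $U_D=\prod_{q\mid D}\bZ_q^*$, the
product being over primes. Rational numbers prime to $D$ map to $U_D$ diagonally. We need three
theorems from number theory.
\begin{itemize}
\item (Chebotarev) In the Galois group of an extension of $\bQ$ unramified outside a finite set of
primes, the elements $\Frob_p$ are dense, even if finitely many $p$ are omitted.
\item (Kronecker--Weber) The maximal abelian extension of $\bQ$ unramified at all primes not
dividing $D$ is $\bigcup_k\bQ(\zeta_{D^k})$. Its Galois group is $U_D$, and $\Frob_p$ corresponds
to $p$.
\item (Dirichlet) The group of units in the ring of integers of a number field is finitely generated.
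\end{itemize}

\subsection{}\label{subsec:systems} \emph{Systems.}
By a \emph{system of level $M$}, let us mean a finite-dimensional $\bQ$-vector space $V$, together
with an operator $T_p$ on $V$ for each prime $p\nmid M$ and a continuous representation $\rho_\ell$
of $G$ on $V_\ell=V\otimes\bQ_\ell$ for each prime $\ell$. We require, for all $p\nmid M$ and all
$\ell\neq p$, that
\begin{equation}\label{eq:F}
\rho_\ell\text{ is unramified at }p,\quad\text{and}\quad
\rho_\ell(\Frob_p)^{-1}=T_p\ \text{ for every choice of }\Frob_p.
\end{equation}

For $X$ as in~\ref{thm:main}, we take $V=H^n(X(\bC),\bQ)$ and $T_p=\psi_p^*$. The comparison
theorem~\cite[XI 4.4]{SGA4} identifies $V_\ell$ with $\Het^n(X_{\qbar},\bQ_\ell)$, functorially in
$X$, and this gives $\rho_\ell$. The next proposition says that these data form a system.

\begin{proposition}\label{pro:frob}
Let $X$ be smooth and proper over $\bZ[1/M]$, and let $\psi_p$ be a Frobenius lift at a prime
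$p\nmid M$. Then \eqref{eq:F} holds for all $\ell\neq p$.
\end{proposition}

\begin{proof}
Choose any place of $\qbar$ over $p$. Smooth and proper base change~\cite[Arcata V 3.1]{SGA45}
gives an isomorphism
\[
\Het^n(X_{\qbar},\bQ_\ell)\cong\Het^n(X_{\bar\bF_p},\bQ_\ell)
\]
which is functorial in $X$ and equivariant for the decomposition group. Inertia acts trivially on
the right side. There $\psi_p$ acts as the Frobenius endomorphism of $X_{\bF_p}$, and hence as the
inverse of the arithmetic Frobenius element~\cite[Rapport 1.8]{SGA45}.
\end{proof}

\begin{proposition}\label{pro:abelian}
In any system of level $M$, each $\rho_\ell$ has abelian image and the $T_p$ commute. The map
$g\mapsto\rho_\ell(g)^{-1}$ factors through a continuous homomorphism
\[
R_\ell\colon U_{M\ell}\longrightarrow\GL(V_\ell),\qquad R_\ell(p)=T_p\quad(p\nmid M\ell).
\]
\end{proposition}

\begin{proof}
Any conjugate of $\Frob_p$ is another choice of $\Frob_p$. So by~\eqref{eq:F}, the element
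$\rho_\ell(\Frob_p)$ is central in $\rho_\ell(G)$ for $p\nmid M\ell$. These elements are dense, so
$\rho_\ell(G)$ is abelian, and Kronecker--Weber gives $R_\ell$. Any two operators $T_p,T_{p'}$ lie
in $\rho_\ell(G)$ for $\ell\neq p,p'$, and so they commute.
\end{proof}

This proves~\ref{thm:main}(a).

\section{Hodge numbers}\label{sec:hodge}

For $X$ smooth and proper, we have the functorial Hodge decomposition
\[
H^n(X(\bC),\bC)=\bigoplus_{i+j=n}H^{i,j},\qquad
H^{i,j}\cong H^j(X_\bC,\Omega^i),\qquad \overline{H^{i,j}}=H^{j,i}.
\]
Projectivity is not required~\cite[5.3]{Deligne}. The following theorem
implies~\ref{thm:main}(c) and the vanishing in odd degrees.

\begin{theorem}\label{thm:hodge}
Let $X$ be smooth and proper over $\bZ[1/M]$, and let $\psi$ be a Frobenius lift at one prime
$p\nmid M$. Then $H^{i,j}=0$ for $i\neq j$, and every eigenvalue of $p^{-m}\psi^*$ on
$H^{2m}(X(\bC),\bQ)$ is an algebraic unit.
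\end{theorem}

\begin{proof}
Each connected component of $X$ is flat and proper over $\bZ[1/M]$, so it meets the fiber over $p$
and is therefore preserved by $\psi$. Thus we may assume $X$ has pure relative dimension $d$. Let
$\alpha$ be an eigenvalue of $\psi^*$ on $H^{i,j}$.

We first show that $\alpha/p^i$ is an algebraic integer. The map of vector bundles
$\psi^*\Omega^1\to\Omega^1$ on $X$ vanishes modulo $p$, since Frobenius has zero differential. As
$X$ is flat, this map is $p$ times another one. Its $i$-th exterior power is then divisible by
$p^i$. So $\psi^*$ is $p^i$ times an endomorphism of the finitely generated $\bZ[1/M]$-module
$H^j(X,\Omega^i)$, and $\alpha/p^i$ is integral over $\bZ[1/M]$. It is also integral over
$\bZ[1/p]$, because $\psi^*$ acts on $H^{i+j}(X(\bC),\bZ)$. Since $p\nmid M$, it is integral
over $\bZ$.

The conjugate $\bar\alpha$ is an eigenvalue on $H^{j,i}$. So by the same argument $\bar\alpha/p^j$
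is an algebraic integer, and hence so is $\alpha/p^j$.

The trace map $\Het^{2d}(X_{\qbar},\bQ_\ell)\to\bQ_\ell(-d)$ is Galois equivariant.
By~\ref{pro:frob}, the Poincar\'e pairing therefore satisfies
$\langle\psi^*x,\psi^*y\rangle=p^d\langle x,y\rangle$. It pairs $H^{i,j}$ perfectly with
$H^{d-i,d-j}$, so $\beta=p^d/\alpha$ is an eigenvalue on the latter space. Thus both factors in
\[
\frac{\alpha}{p^j}\cdot\frac{\beta}{p^{d-i}}=p^{\,i-j}
\]
are algebraic integers, and $i\geq j$. Since $H^{j,i}$ is also nonzero, we have $j\geq i$ as well.
So $i=j$, the product above is $1$, and $\alpha/p^i$ is a unit.
\end{proof}

\section{$\ell$-adic \'etale cohomology}\label{sec:units}

\begin{theorem}\label{thm:units}
Consider a system of level $M$ and an integer $m$. Suppose that for infinitely many $p$, every
eigenvalue of $u_p=p^{-m}T_p$ is an algebraic unit. Then there are an integer $N\geq1$, whose prime
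factors all divide $M$, and a homomorphism
\[
\sigma\colon G\longrightarrow\Gal(\bQ(\zeta_N)/\bQ)\longrightarrow\GL(V)
\]
such that $\rho_\ell(g)=\chi_\ell(g)^{-m}\sigma(g)^{-1}$ for all $\ell$ and all $g\in G$.
\end{theorem}

\begin{proof}
For each $\ell$, put $\sigma_\ell(g)=\chi_\ell(g)^{-m}\rho_\ell(g)^{-1}$. By~\ref{pro:abelian}, this
is a representation of $G$ which factors through $U_{M\ell}$ and sends $p\nmid M\ell$ to $u_p$. Fix
one $\ell$. We will show that $\sigma_\ell$ has finite image.

Let $A\subseteq\End(V)$ be the commutative $\bQ$-algebra generated by the $T_p$, and let $J$ be its
nilradical. Then $A/J$ is a finite product of number fields $E_i$. Let $\Gamma\subseteq A^*$ be the
preimage of $\prod_i\sO_{E_i}^*$. It is an extension of this finitely generated group by $1+J$,
which the logarithm identifies with the finite-dimensional $\bQ$-vector space $J$. So
$\Gamma\otimes\bQ$ has finite dimension. The image of $u_p$ in $E_i$ is a root of the characteristic
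polynomial of $u_p$, so infinitely many of the $u_p$ lie in $\Gamma$. Hence there is a nontrivial
relation $\prod u_p^{c_p}=1$, with $c_p\in\bZ$, involving finitely many primes $p\nmid M\ell$. In
other words, the positive rational number $a=\prod p^{c_p}\neq1$ lies in the kernel $K$ of
$\sigma_\ell$ on $U_{M\ell}$.

Write $U_{M\ell}=U'\times\bZ_\ell^*$. The group $\GL(V_\ell)$ has an open pro-$\ell$ subgroup, and
$U'$ has an open subgroup of pro-order prime to $\ell$. So $K$ contains an open subgroup of $U'$.
As it also contains $(a,a)$, it contains $(1,a^t)$ for some $t\geq1$. But $a^t$ has infinite order,
so the closed subgroup it generates in $\bZ_\ell^*$ is open. Therefore $K$ is open, and
$\sigma_\ell$ has finite image.

By Chebotarev, every element of this image is one of the $u_p$. So $\sigma_\ell$ comes from a
representation $\sigma\colon G\to\GL(V)$ with finite abelian image. For any other prime $\ell'$, the
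representations $\sigma$ and $\sigma_{\ell'}$ agree on $\Frob_p$ for almost all $p$, and so they
are equal. Given $p\nmid M$, we can take $\ell'\neq p$ and conclude that $\sigma$ is unramified at
$p$. Kronecker--Weber now supplies $N$.
\end{proof}

\begin{proof}[Proof of~\ref{thm:main}(b) and~\ref{cor:count}]
By~\ref{pro:frob} and~\ref{thm:hodge}, we can apply~\ref{thm:units} to $V=H^{2m}(X(\bC),\bQ)$.
Let $N$ be a common multiple of $M$ and of the integers obtained for the various $m$, chosen with
the same prime factors as $M$. Then $\Gal(\qbar/\bQ(\zeta_N))$ acts on $V_\ell$ by the scalar
$\chi_\ell^{-m}$, which is (b).

If $q=p^f\equiv1\bmod N$, then $p\nmid M$, and $\Frob_p^{-f}$ acts on $H^{2m}$ as $q^m$ for any
$\ell\neq p$. The Lefschetz trace formula gives
\[
\#X(\bF_q)=\sum_m\tr\big(\Frob_p^{-f}\mid H^{2m}\big)=\sum_m h^{m,m}q^m.\qedhere
\]
\end{proof}

This completes the proof of~\ref{thm:main}.

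\section{Cyclotomic points}\label{sec:points}

\begin{proof}[Proof of~\ref{thm:points}]
It is part of the foundations of the theory, recalled in~\cite[1.1]{Borger}, that
$X_{\mathrm{red}}$ is a $\Lambda$-subscheme of $X$ and is flat over $\bZ$. So we may assume $X$ is
flat. It then has a point over a number field. Any large prime $p$ that splits completely in this
field satisfies $X(\bZ_p)\neq\emptyset$. Fix such a $p$.

The fiber of $X(\bZ_p)\to X(\bF_p)$ over a point $x$ is the set of local homomorphisms
$\sO_{X,x}\to\bZ_p$. It is complete for the $p$-adic distance and stable under $\psi_p$. For
$h\in\sO_{X,x}$ we can write $\psi_p^*h=h^p+ph'$. So if two points of the fiber agree modulo $p^k$,
with $k\geq1$, their images under $\psi_p$ agree modulo $p^{k+1}$. By the contraction principle,
each nonempty fiber has exactly one fixed point. Thus, if $Z\subseteq X$ is the equalizer of
$\psi_p$ and the identity, the set $Z(\bZ_p)$ is finite and nonempty.

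Let $Y$ be the reduced closure in $Z$ of the images of these points. Since the lifts commute, each
of them preserves $Z$ and $Y$. Every irreducible component of $Y$ dominates $\Spec\bZ$ and has a
nonempty fiber over $p$. Frobenius is the identity on that fiber, so the fiber is finite, and hence
so is the generic fiber of the component. Therefore $Y$ is flat, and it is finite \'etale over
$\bZ[1/M]$ for some $M$. By~\ref{thm:main}(a) with $n=0$, the group $G$ acts on $Y(\qbar)$ through
an abelian quotient. So these points are cyclotomic.

Now let $X$ be proper, so that $Y$ is finite over $\bZ$. We finish as
in~\cite[6.10, 6.11]{Borger}. Each $\psi_q$ maps irreducible components of $Y$ onto irreducible
components. Let $Y'$ be a minimal nonempty union of components stable under all the $\psi_q$, with
its reduced structure. By commutativity $\psi_q(Y')$ is another such union, so it equals $Y'$. Then
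$\psi_q$ permutes $Y'(\qbar)$, and by flatness it is an automorphism of $Y'$ of finite order. So
Frobenius is an automorphism of $Y'_{\bF_q}$, which is therefore reduced. As this holds for all
$q$, the scheme $Y'$ is finite \'etale over $\bZ$. By Minkowski's theorem it is a disjoint union of
copies of $\Spec\bZ$. Each $\psi_q$ preserves each copy, because it does so modulo $q$. Any one of
the copies gives a $\Lambda$-morphism $\Spec\bZ\to X$.
\end{proof}

\section{Variants}\label{sec:variants}

When $X$ is not smooth and proper, the argument of section~\ref{sec:hodge} is not available.
However, the hypothesis of~\ref{thm:units} can be checked in another way, using Fermat's little
theorem.

\begin{theorem}\label{thm:general}
Let $X$ be separated and of finite type over $\bZ$, with Frobenius lifts $\psi_p$ at almost all
primes. Let $V$ be $H^n(X(\bC),\bQ)$, or else let $V$ be $H^n_{\mathrm c}(X(\bC),\bQ)$ and assume
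the $\psi_p$ are proper. Then there are an integer $N\geq1$ and a decomposition
$V=\bigoplus_{m\geq0}V^{(m)}$ with the following property. For every $\ell$, the group $G$ acts on
$V_\ell$ through an abelian quotient and preserves each $V^{(m)}\otimes\bQ_\ell$, and
$\Gal(\qbar/\bQ(\zeta_N))$ acts on this summand by $\chi_\ell^{-m}$.
\end{theorem}

\begin{proof}
Let $f\colon X\to\Spec\bZ$ be the structure map. In place of smooth and proper base change, we use
its generic form, which is uniform in $\ell$. There is an integer $M$ such that for every $\ell$,
the sheaves $R^nf_*\bQ_\ell$ and $R^nf_!\bQ_\ell$ are lisse over $\bZ[1/M\ell]$ and their formation
commutes with base change there. (See Katz--Laumon~\cite[\S3]{KL} and Illusie~\cite{Illusie}.)
Enlarge $M$ so that $\psi_p$ exists for all $p\nmid M$. The proof of~\ref{pro:frob} then shows that
$V$, with $T_p=\psi_p^*$, is a system of level $M$, and~\ref{pro:abelian} applies. The image of
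integral cohomology is a lattice satisfying the hypotheses of~\ref{lem:fermat} below. Let $e$ be
the integer given by that lemma.

The algebra generated by the $T_p$ is a product of local algebras, and $V$ is correspondingly a
direct sum. By Chebotarev, each summand is again a system. So we may assume that the algebra is
local, with residue field $E$. The eigenvalues of $T_p$ are then the conjugates of its image
$\lambda_p\in E$, and $\lambda_p^e=\pm p^{k_p}$ for some integer $k_p\geq0$.

Fix $\ell$. Any continuous homomorphism $U_{M\ell}\to\bQ_\ell$ is a multiple of the $\ell$-adic
logarithm on the factor $\bZ_\ell^*$. So there is a constant $s$ such that
$\log_\ell\det R_\ell(p)=s\log_\ell p$ for all $p\nmid M\ell$. Since $\log_\ell p\neq0$, this says
$k_p\dim V=es$. Hence $m=k_p/e$ is independent of $p\nmid M\ell$. If $p$ is unramified in $E$, then
$m$ is the valuation of $\lambda_p$ at a prime over $p$, so $m$ is an integer. The eigenvalues of
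$p^{-m}T_p$ are now roots of unity, and~\ref{thm:units} applies.
\end{proof}

\begin{lemma}\label{lem:fermat}
Suppose a system of level $M$ has a lattice $L\subseteq V$ such that each $T_p$ preserves $L$ and
each $\rho_\ell$ preserves $L\otimes\bZ_\ell$. Then there is an integer $e\geq1$ such that for all
$p\nmid M$, every eigenvalue of $T_p^e$ has the form $\pm p^k$ with $k\geq0$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $L$. The order of $\GL_r(\bF_\ell)$ is $g(\ell)$, where
$g(x)=\prod_{0\leq i<r}(x^r-x^i)$. For each prime $q\mid M$, the polynomial $g$ has finitely many
zeros in $\bZ_q^*$. So the Haar measure of $\{x\in\bZ_q^*: q^{c+1}\mid g(x)\}$ tends to $0$ as
$c\to\infty$. By the equidistribution of primes in arithmetic progressions, we can fix $c$ so that
\[
P=\{\text{primes }\ell\nmid M:\ q^{c+1}\nmid g(\ell)\text{ for all primes }q\mid M\}
\]
has density greater than $1/2$. Put $e=\varphi(M)M^c$. The kernel of $U_M\to(\bZ/M\bZ)^*$ is a
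product of pro-$q$ groups with $q\mid M$. So for $\ell\in P$, the image of any continuous
homomorphism $U_M\to\GL_r(\bF_\ell)$ has order dividing $e$.

Fix $p\nmid M$, and let $\ell\in P$ be different from $p$. Then
$U_{M\ell}=U_M\times\bZ_\ell^*$ and $T_p^e\equiv R_\ell(1,p^e)\bmod\ell$. By Fermat's little
theorem, $p^{e(\ell-1)}$ lies in the pro-$\ell$ group $1+\ell\bZ_\ell$. So $T_p^{e(\ell-1)}$ is
unipotent modulo $\ell$, and the eigenvalues of $T_p^e$ modulo $\ell$ all lie in $\bF_\ell$.

Thus almost every prime in $P$ splits completely in the splitting field $F$ of the characteristic
polynomial of $T_p^e$. The completely split primes have density $1/[F:\bQ]$, so $F=\bQ$. The
eigenvalues of $T_p^e$ are therefore integers. They are prime to every $\ell\neq p$, because $T_p$
is an automorphism of $L\otimes\bZ_\ell$.
\end{proof}

\subsection{} \emph{Remarks.}
If $X_\bQ$ is smooth, the Galois-theoretic conclusions of~\ref{thm:general} hold for compactly
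supported cohomology with no condition on the lifts. Indeed, after finitely many primes are
inverted, the lifts preserve the connected components of $X$, and Poincar\'e duality on each
component reduces us to ordinary cohomology.

There are two respects in which~\ref{thm:general} says less than~\cite[6.1, 6.2]{Borger}. Neither
concerns~\ref{thm:main}. First, those results are stated for compactly supported cohomology without
assuming that the $\psi_p$ are proper. The proof given there pulls back compactly supported classes
along $\psi_p$ and specializes them, and this step requires some such assumption. For example, the
Frobenius lift $x\mapsto x^p+px^{p+1}$ on $\bA^1$ acts on $H^2_{\mathrm c}(\bC,\bQ)$ by $p+1$,
whereas the geometric Frobenius element acts by $p$. I do not know whether commuting lifts are
automatically proper at almost all primes. So I make no claim about $H^n_{\mathrm c}$ when $X_\bQ$
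is singular and the lifts are not proper.

Second, for singular or non-proper $X$, the identification of $\dim V^{(m)}$ with the mixed Hodge
number $h^{m,m}$ is not reproved here. For that step one still needs the $p$-adic comparison
theorem~\cite{Kisin}, as in~\cite[6.2]{Borger}.

\end{document}
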